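\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newcommand{\dspr}{d_{\mathrm{SPR}}}
\newcommand{\dtbr}{d_{\mathrm{TBR}}}
\newcommand{\Ex}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Approximating the Unrooted Subtree Prune and Regraft Distance\\ below Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $\varepsilon>0$, we give a deterministic polynomial-time
$(25/13+\varepsilon)$-approximation for the subtree prune and regraft
(SPR) distance between two unrooted binary phylogenetic trees. The
algorithm returns a sequence of moves. The best previous guarantee known
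to us is $6$, obtained through maximum agreement forests, and that route
gives only $2$ even when the forest is optimal. We use a second statistic
of an agreement forest, which compares the lengths of its edges in the
two trees. This statistic and the number of components together determine
the SPR distance within a factor of $25/13$, up to an additive constant.
We then round a linear program to find a suitable forest. The rounding
loss is charged entirely to components that are cheap to move, so it does
not increase the ratio.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A phylogenetic tree records how a set of taxa are related by descent.
Most inference programs use reversible models of mutation, which do not
identify the direction of time, and so they produce unrooted trees.
Different genes and different methods often give different trees on the
same taxa. A standard measure of their disagreement is the number of
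\emph{subtree prune and regraft} (SPR) moves needed to turn one tree into
the other. An SPR move detaches one end of an edge and reattaches it
elsewhere. It models a lateral gene transfer or a recombination, and it is
a basic step in likelihood search and in Bayesian sampling of
trees~\cite{WM}.

Distances of this kind are usually studied through \emph{agreement
forests}~\cite{Hein,AS}. An agreement forest partitions the taxa into
blocks that have the same topology in both trees and occupy disjoint
parts of each. A \emph{maximum agreement forest} (MAF) has the fewest
blocks. For rooted trees, the rooted version of this notion determines
the rooted SPR distance~\cite{BS}. For unrooted trees, a MAF determines
the \emph{tree bisection and reconnection} (TBR) distance, in which one
move may reattach both ends of an edge~\cite{AS}.

No such description is known for the unrooted SPR distance $\dspr$, and
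Whidden and Matsen~\cite{WM} gave evidence that an exact one does not
exist. Computing $\dspr$ is NP-hard~\cite{Hickey}. In this paper we study
its approximability for two binary trees.

\subsection{Related Work}

{\bf Approximation Algorithms}.
For the rooted SPR distance, the ratio was reduced from
$5$~\cite{Bonet} to $3$~\cite{BMS} and eventually to
$2$~\cite{Olver,CHW}. Olver et al.~\cite{Olver} analyze their algorithm
with a linear program that has one variable for each possible block. For
the TBR distance, Whidden and Zeh~\cite{WZ} gave a $3$-approximation.
Dempsey et al.~\cite{Dempsey} record it as the best known and discuss the
obstacles to reaching $2$.

For the unrooted SPR distance, the best guarantee we know comes from the
inequalities $\dtbr\le\dspr\le2\dtbr$ of Allen and Steel~\cite{AS}.
Together with~\cite{WZ}, they give a $6$-approximation. A single TBR move
can require two SPR moves, so this argument gives only $2$ even from an
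exact MAF. The rooted algorithms do not transfer either. One unrooted
move can reverse a long path, and reproducing it may take a linear number
of rooted moves.

{\bf Fixed-Parameter Algorithms}.
Let $d$ be the distance in question, and let $O^*$ suppress polynomial
factors. Shi et al.~\cite{Shi} recently computed the rooted SPR distance
in $O^*(((1+\sqrt5)/2+\varepsilon)^d)$ time by balanced divide and
conquer, and asked how far such decompositions extend to other models,
including unrooted trees. The TBR distance can be computed in $O^*(3^d)$
time~\cite{CFS}. Both algorithms search for a MAF. The unrooted SPR
distance is also fixed-parameter tractable~\cite{BSJ}, but the exact
algorithms of~\cite{Hickey,WM} search through sequences of trees.

{\bf Kernelization}.
Allen and Steel~\cite{AS} showed that reducing common subtrees and common
chains gives a linear kernel for the TBR distance. The effect of chain
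reduction on $\dspr$ is more delicate and is studied
in~\cite{Hickey,BSJ,WMchain}. We need only an approximate version, which
we prove directly.

{\bf Sockets and the Replug Distance}.
The closest structural work is that of Whidden and
Matsen~\cite{WM,WMchain}. They represent a tree as a fixed forest together
with movable connections between \emph{sockets}. They also introduce the
\emph{replug distance}, a lower bound on $\dspr$ in which intermediate
graphs need not be trees. It exploits the fact that a connection keeping
one of its ends is cheaper than a connection changing both. We take both
the socket model and this observation from their work.

\subsection{Our Contributions}

Fix a leaf and hang both trees from it. We call a block of an agreement
forest \emph{straight} if it receives the same rooting in both trees, and
\emph{flipped} otherwise. A straight block can be put in place with one
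move and a flipped block with two. To get below factor two, we must
either save moves on the flipped blocks or certify that the optimum is
larger than the number of blocks. We must also find the forest in
polynomial time without losing this saving. Our algorithm has three
ingredients.

\begin{enumerate}
\item {\bf A lower bound from path lengths.}
Each edge of an agreement forest $F$ corresponds to one path in each
tree. The \emph{discrepancy} $\mu(F)$ measures the total amount by which
the paths in one tree are longer than those in the other. If two trees
are $d$ moves apart, then some $F$ has at most $d+1$ blocks and
$\mu(F)\le d$. Splitting a block never increases the discrepancy, so this
bound survives rounding.

\item {\bf Turning small discrepancy into saved moves.}
If there are many flipped blocks and the discrepancy is small, then many
of their points of attachment coincide in one of four ways. We give a
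construction that saves moves for each kind of coincidence. If $F$ has
$\phi$ flipped and $\psi$ straight blocks, the best of the four uses at
most $(24\phi+16\psi+\mu(F))/13$ moves.

\item {\bf Charging the rounding loss to straight blocks.}
After kernelization, we cut both trees into pieces of constant size and
solve a linear program that is exact on each piece. We sample the pieces
of one tree independently and repair the overlaps in the other. Averaged
over the two choices of tree, the repair adds at most $8$ per straight
block to the numerator above. This is exactly the difference between the
coefficients $24$ and $16$. Linear programs that are exact on small
subtrees have been used in a similar spirit for tree
augmentation~\cite{Adj,CDKS}.
\end{enumerate}

\begin{theorem}
\label{thm:main}
For every fixed $\varepsilon>0$, there is a deterministic polynomial-time
algorithm that, given two unrooted binary phylogenetic trees $T_1,T_2$ on
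the same label set, returns a sequence of at most
\[
  \Bigl(\frac{25}{13}+\varepsilon\Bigr)\,\dspr(T_1,T_2)
\]
SPR moves transforming $T_1$ into $T_2$. In particular, the unrooted SPR
distance has a polynomial-time $1.93$-approximation.
\end{theorem}

The degree of the polynomial depends on $\varepsilon$. The first two
ingredients also give an approximate description of $\dspr$ by agreement
forests.

\begin{theorem}
\label{thm:structure}
Let $\Lambda$ be the minimum of $\max\{|F|-1,\mu(F)\}$ over all agreement
forests $F$ for $(T_1,T_2)$. Then
$\Lambda\le\dspr(T_1,T_2)\le(25\Lambda+16)/13$.
\end{theorem}

{\it Organization.}
Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:lower} proves
the lower bound, and Section~\ref{sec:upper} converts a forest into a
sequence of moves. Section~\ref{sec:overlap} bounds the cost of removing
overlaps, which Section~\ref{sec:round} uses to round the linear program.
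Section~\ref{sec:kernel} gives the kernelization and completes the proof
of Theorem~\ref{thm:main}.

\section{Preliminaries and Problem Formulation}
\label{sec:pre}

Let $X$ be a set of $n\ge4$ labels. An \emph{$X$-tree} is an unrooted
tree whose internal vertices have degree three and whose leaves are
identified with $X$. A \emph{cherry} is a pair of leaves with a common
neighbor. An \emph{SPR move} deletes an edge $uv$ with $v$ internal,
suppresses $v$, subdivides an edge of the component that contained $v$,
and joins $u$ to the new vertex. Moves are reversible. The distance
$\dspr(T_1,T_2)$ is the least number of moves transforming $T_1$ into
$T_2$, and our problem is to find a short sequence of such moves.

For a nonempty set $B\subseteq X$, its \emph{span} $T[B]$ is the minimal
subtree of $T$ containing $B$. Its \emph{branch vertices} are the
vertices of degree three in the span. Suppressing the vertices of degree
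two gives the \emph{restriction} $T|B$. A \emph{block} for $(T_1,T_2)$ is
a set $B$ with $T_1|B=T_2|B$, and we denote this common tree by $R_B$. An
\emph{agreement forest} (AF) \emph{on} $C\subseteq X$ is a partition of
$C$ into blocks whose spans are pairwise vertex-disjoint in each tree. If
$C$ is not mentioned, then $C=X$.

An \emph{expansion} of an $X$-tree $T$ is a tree of maximum degree at
most three whose leaves include $X$ and whose restriction to $X$ is $T$.
It may have unlabeled leaves.

\begin{lemma}
\label{lem:rotation}
If expansions of $T$ and $T'$ differ only by replacing an edge $uv$ with
an edge $uv'$, then $\dspr(T,T')\le1$. Restricting two trees to a common
subset of labels does not increase their SPR distance.
\end{lemma}

\begin{proof}
Deleting $uv$ or $uv'$ leaves the same two components. If one of them has
no label, then $T=T'$. Otherwise, both trees consist of the same rooted
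tree, coming from the side of $u$, attached to the same tree on the
remaining labels. They are therefore at most one move apart. The same
argument applies to each move of a sequence when only a subset of the
labels is retained.
\end{proof}

\subsection{Root Convention}

We fix a leaf $\rho$ and regard every tree as hanging from $\rho$. This
does not restrict the allowed moves. The \emph{top} $t_i(B)$ of a block
is the vertex of $T_i[B]$ closest to $\rho$. If two spans in the same
tree meet, then the highest vertex of their intersection is the top of at
least one of them.

Each edge $f$ of $R_B$ corresponds to a path in $T_i$, and the inner
vertices of this path are said to lie \emph{on} $f$. If $|B|\ge2$ and
$\rho\notin B$, then $t_i(B)$ lies on a unique edge $r_i(B)$ of $R_B$,
called the \emph{root edge}. Such a block is \emph{flipped} if
$r_1(B)\ne r_2(B)$. All other blocks, including singletons and blocks
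containing $\rho$, are \emph{straight}. Equivalently, a block is straight
when its two restrictions agree as rooted trees. If $B$ is flipped, an
edge of $R_B$ is \emph{reversed} if it lies strictly between $r_1(B)$ and
$r_2(B)$. A straight block has no reversed edges.

The next lemma is the constructive half of the theorem of Bordewich and
Semple~\cite{BS}.

\begin{lemma}
\label{lem:straight}
Given an AF $F$ whose blocks are all straight, we can transform $T_1$
into $T_2$ with at most $|F|-1$ moves.
\end{lemma}

\begin{proof}
Order the blocks as $B_0,B_1,\ldots$ by the depth of their tops in $T_2$,
so that $\rho\in B_0$. Put $Y_j=B_0\cup\dots\cup B_j$. The span
$T_2[Y_j]$ avoids the spans of all later blocks. Suppose that
$\{Y_j,B_{j+1},\ldots\}$ is an AF with straight blocks for the current
tree and $T_2$. In neither tree does a label of $Y_j$ lie below the top
of $B_{j+1}$. Prune the subtree at this top and regraft it on the span of
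$Y_j$, at the position prescribed by $T_2|Y_{j+1}$. If $Y_j=\{\rho\}$,
use the edge at $\rho$. The assumption now holds for $j+1$.
\end{proof}

\subsection{Discrepancy and Weight}

Let $\ell_i(f)$ be the number of edges of the path in $T_i$ corresponding
to $f$, and write $a^+=\max\{a,0\}$. For a collection $F$ of blocks,
define
\[
  \mu_1(F)=\sum_f\bigl(\ell_1(f)-\ell_2(f)\bigr)^+,\qquad
  \mu_2(F)=\sum_f\bigl(\ell_2(f)-\ell_1(f)\bigr)^+,
\]
where $f$ ranges over the edges of $R_B$ for all $B\in F$. We use the
following notation.

\begin{center}
\small
\begin{tabular}{ll}
\hline
Symbol & Meaning\\
\hline
$\phi(F)$ & number of flipped blocks\\
$\psi(F)$ & number of straight blocks\\
$\mu(F)$ & discrepancy, equal to $\max\{\mu_1(F),\mu_2(F)\}$\\
$w(F)$ & weight, equal to $24\phi(F)+16\psi(F)=24|F|-8\psi(F)$\\
\hline
\end{tabular}
\end{center}

\section{Splitting Blocks and the Discrepancy Bound}
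\label{sec:lower}

To \emph{split} a block $B$ at a set $D$ of edges of $R_B$ is to replace
it by the nonempty label sets of the components of $R_B-D$. These
\emph{parts} are blocks. In each tree, their spans are pairwise disjoint
and contained in the span of $B$.

\begin{lemma}
\label{lem:split}
Splitting $B$ at $D$ increases neither $\mu_1$ nor $\mu_2$. If $D$
contains $r$ reversed edges, then the weight increases by at most
$16|D|+8r$.
\end{lemma}

\begin{proof}
The edges of the parts correspond to edge-disjoint paths in $R_B$.
Lengths add along these paths, and $(a+b)^+\le a^++b^+$. This proves the
first claim.

For the second claim, we may assume $|B|\ge2$. Let $z_i$ be the midpoint
of $r_i(B)$, or let $z_i=\rho$ if $\rho\in B$. For a part $Y$ with
$|Y|\ge2$ and $\rho\notin Y$, the root edge $r_i(Y)$ is the edge of $R_Y$
containing the point of $R_B[Y]$ closest to $z_i$. If $B$ is straight,
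then $z_1=z_2$ and all parts are straight. If $B$ is flipped, the two
closest points can differ only when the component of $Y$ contains a
vertex of $R_B$ between $z_1$ and $z_2$. These vertices form a path of
reversed edges, so they lie in at most $r+1$ components. Hence at most
$r+1$ parts are flipped. In both cases there are at most $|D|+1$ parts,
and the bound follows.
\end{proof}

To \emph{cut} an AF at an edge $e$ of $T_i$, we take the block whose span
contains $e$, if there is one, and split it at the edge whose path
contains $e$. Afterward no span contains $e$. A cut adds at most one
block and at most $24$ to the weight, and it increases neither $\mu_1$
nor $\mu_2$.

\begin{lemma}
\label{lem:lower}
If $d=\dspr(T_1,T_2)$, then there is an AF $F$ with $|F|\le d+1$ and
$\mu(F)\le d$.
\end{lemma}

\begin{proof}
Follow a shortest sequence of moves and maintain an AF for $T_1$ and the
current tree. Initially the forest is $\{X\}$ and its discrepancy is
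zero. Suppose that the next move deletes $uv$ and suppresses $v$. First
cut the forest at $uv$. Now $v$ is not a branch vertex of any span, so
suppressing it shortens at most one of the paths, by one edge. The
subdivision lengthens at most one path, by one edge. The new edge belongs
to no span. Thus the forest is an AF for $T_1$ and the new tree, and each
of $|F|$, $\mu_1(F)$ and $\mu_2(F)$ has increased by at most one.
\end{proof}

\section{From Agreement Forests to SPR Sequences}
\label{sec:upper}

Fix an AF $F$, and write $\phi=\phi(F)$ and $\psi=\psi(F)$. We first
identify four quantities, at least one of which is large when there are
many flipped blocks and the discrepancy is small. We then show that each
of them saves moves. All constructions in this section take polynomial
time.

\subsection{Anchors}

A vertex of $T_i$ is \emph{free} if it lies in no span of $F$. For a
block $B$ with $\rho\notin B$, its \emph{anchor} in $T_i$ is the first
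vertex strictly above $t_i(B)$ that is not free. Several blocks may have
the same anchor. An anchor has exactly one child edge outside the span
containing it. It lies on an edge of some block, except that $\rho$ is an
anchor when $\{\rho\}\in F$. Conversely, a vertex on an edge of $B$ is
either the top of $B$ or an anchor, according to whether its third edge
goes up or down.

Let $\alpha_i(f)$ be the number of vertices on $f$ in $T_i$ that are
anchors of at least one flipped block. For $i\in\{1,2\}$, define
\begin{align*}
  c_i&=\bigl|\{B\in F: B\text{ is flipped and }
        \alpha_i(r_{3-i}(B))\ge1\}\bigr|,\\
  \sigma_i&=\phi-\bigl|\{\text{anchors of flipped blocks in }T_i\}\bigr|.
\end{align*}
Put $\sigma=\min\{\sigma_1,\sigma_2\}$ and
$\gamma=\sum_f\min\{\alpha_1(f),\alpha_2(f)\}$.

\begin{lemma}
\label{lem:count}
We have $c_1+c_2+\sigma+\gamma\ge2\phi-\psi-\mu(F)$.
\end{lemma}

\begin{proof}
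By symmetry, assume $\sigma=\sigma_1$. Let $\lambda_i(f)=\alpha_i(f)+1$
if $f=r_i(B)$ for a flipped block $B$, and let $\lambda_i(f)=\alpha_i(f)$
otherwise. Let $\zeta_i(f)$ count the anchors on $f$ in $T_i$ that belong
only to straight blocks. Allowing for the exceptional anchor $\rho$, and
noting that the block containing $\rho$ has no anchor, we get
\[
  \sum_f\lambda_1(f)\ge2\phi-\sigma-1,\qquad
  \sum_f\zeta_2(f)\le\psi-1 .
\]
The top of a straight block contributes equally to $\ell_1$ and $\ell_2$.
Hence $\ell_1-\ell_2=\lambda_1-\lambda_2+\zeta_1-\zeta_2$ on every edge,
and
\[
  \min\{\lambda_1,\lambda_2\}
  =\lambda_1-(\lambda_1-\lambda_2)^+
  \ge\lambda_1-(\ell_1-\ell_2)^+-\zeta_2 .
\]
Summing gives
$\sum_f\min\{\lambda_1(f),\lambda_2(f)\}\ge2\phi-\sigma-\psi-\mu_1(F)$.

The two root edges of a flipped block are distinct. So
$\min\{\lambda_1,\lambda_2\}$ exceeds $\min\{\alpha_1,\alpha_2\}$ by at
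most one, and it does so only on an edge $r_{3-i}(B)$ of a flipped block
with $\alpha_i\ge1$. The sum is therefore at most $\gamma+c_1+c_2$.
\end{proof}

\subsection{Straightening several blocks with one move}

A \emph{cascade} is a sequence $A_1,\ldots,A_m$ of flipped blocks, with
$m\ge1$, such that for each $j<m$ the anchor of $A_{j+1}$ in $T_1$ lies
on $r_2(A_j)$. Its \emph{route} is the downward path in $T_1$ from
$t_1(A_1)$ to a new subdivision vertex $z$ on $r_2(A_m)$. To
\emph{turn} the cascade, delete the edge from $t_1(A_1)$ to its parent,
suppress $t_1(A_1)$, and join that parent to $z$. This is one SPR move.

\begin{lemma}
\label{lem:cascade}
If the flipped blocks are partitioned into cascades, then turning all
these cascades gives a tree $T$ such that $F$ is an AF for $(T,T_2)$ with
only straight blocks.
\end{lemma}

\begin{proof}
A route consists of vertices in the spans of its own blocks and of free
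vertices between the top of some $A_{j+1}$ and its anchor. The routes of
different cascades are therefore vertex-disjoint. Turning a cascade
deletes no edge of a span, so $F$ remains an AF. It reverses the edges of
the route and preserves the direction of all other remaining edges. Thus
it affects neither the other cascades nor the tops of other blocks. The
new top of $A_m$ is $z$, and for $j<m$ the new top of $A_j$ is the former
anchor of $A_{j+1}$. In each case the new top of $A_j$ lies on
$r_2(A_j)$, so $A_j$ has become straight.
\end{proof}

\begin{corollary}
\label{cor:cascade}
For each $i\in\{1,2\}$, we can transform $T_1$ into $T_2$ with at most
$2\phi+\psi-c_i$ moves.
\end{corollary}

\begin{proof}
For each block $A$ counted by $c_1$, choose as its successor a flipped
block whose anchor in $T_1$ lies on $r_2(A)$. Distinct blocks have
distinct successors, and a successor has a lower top. This partitions the
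flipped blocks into $\phi-c_1$ cascades. Apply Lemmas~\ref{lem:cascade}
and~\ref{lem:straight}. For $i=2$, exchange the trees and reverse the
sequence.
\end{proof}

\subsection{Blocks with a common anchor}

Suppose that $A,A'$ have a common anchor in $T_1$ and that $B,B'$ have a
common anchor in $T_2$. We can save a move by handing the path between
$A$ and $A'$ over to $B$ and $B'$. The required regrafts may create
cycles, and the next proof gives up half of the saving to break them.

\begin{lemma}
\label{lem:pairs}
We can transform $T_1$ into $T_2$ with at most $2\phi+\psi-\sigma/8$
moves.
\end{lemma}

\begin{proof}
Put $g=\lfloor\sigma/4\rfloor$.

\emph{Choosing the pairs.}
An \emph{$i$-pair} consists of two flipped blocks with the same anchor in
$T_i$. For a set of flipped blocks, consider its size minus the number of
its anchors in $T_i$. This number is $\sigma_i$ for the set of all
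flipped blocks, and it drops by at most one when a block is removed.
While it is positive, the set contains an $i$-pair. We can therefore
greedily choose $g$ $1$-pairs and $g$ $2$-pairs using $4g$ distinct
blocks.

The \emph{link} of an $i$-pair is the path in $T_i$ between its two tops.
Its inner vertices are free, and its highest vertex is called the
\emph{apex}. For each $i$ and each anchor in $T_i$, re-pair the blocks of
the chosen $i$-pairs with that anchor by repeatedly taking two whose tops
have the deepest common ancestor. The links in each tree are then
pairwise vertex-disjoint.

\emph{Rearranging $T_1$.}
In $T_1$, detach the top of each block of a $2$-pair from its parent.
Here and below, a detached child is replaced by an unlabeled leaf. We
obtain one fragment containing $\rho$ and one fragment headed by each
detached top. The spans and link of a $1$-pair lie in a single fragment.
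Call a $2$-pair \emph{forbidden} for a $1$-pair if one of its blocks
heads that fragment. Each $1$-pair has at most one forbidden $2$-pair. A
greedy choice thus gives a bijection between the $1$-pairs and the
$2$-pairs in which at most one $1$-pair receives a forbidden partner.

Whenever $(A,A')$ is matched with $(B,B')$, make the top of $B$ the child
of a new subdivision vertex on $r_2(A)$. Do the same for $B'$ and $A'$.
Every vertex except $\rho$ now has one parent, so the cycles formed by
parent pointers are vertex-disjoint. Every cycle uses one of the new
attachments. After each such attachment, it climbs through the receiving
block to the apex of its $1$-pair before leaving the fragment. A cycle
with only one attachment comes from a forbidden partner, and every other
cycle contains at least two apexes. The number $h$ of cycles is therefore
at most $(g+1)/2$.

On each cycle, detach one apex from its parent and attach it to a new
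subdivision vertex on the edge at $\rho$. The result is an expansion of
an $X$-tree $T'$. We have detached $2g+h$ vertices and preserved all
directions within the resulting fragments. Their nonempty label sets form
an AF for $(T_1,T')$ with straight blocks. By Lemma~\ref{lem:straight},
we can reach $T'$ in at most $2g+h$ moves.

\emph{Turning and merging.}
No span or link was cut. Hence $F$ is an AF for $(T',T_2)$ with the same
flipped blocks, and the sequences $(A,B)$ and $(A',B')$ above are
cascades. Regard every other flipped block as a cascade of length one,
and turn all $\phi-2g$ cascades. All blocks become straight. The link
that joined the tops of $A$ and $A'$ now joins those of $B$ and $B'$. So
in both the current tree and $T_2$, the span of $B\cup B'$ consists of
the two old spans and a link. The links are disjoint and have free inner
vertices. Merging all $g$ of the $2$-pairs therefore gives an AF with
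$\phi+\psi-g$ straight blocks.

A final application of Lemma~\ref{lem:straight} brings the total to at
most
\[
  (2g+h)+(\phi-2g)+(\phi+\psi-g-1)\le2\phi+\psi-\frac{g+1}{2}.
\]
Since $g+1\ge\sigma/4$, the lemma follows.
\end{proof}

\subsection{Anchors on a common edge}

We now use a version of the socket model of~\cite{WM,WMchain}. A
\emph{socket system} consists of a forest $G$ of maximum degree at most
three and two sets $E_1,E_2$ of additional edges, called
\emph{connectors}. The ends of connectors are unlabeled leaves of $G$,
called \emph{sockets}. We require that each $E_i$ be a matching and that
$G+E_i$ be an expansion of $T_i$. We treat the elements of $E_1$ and
$E_2$ as distinct objects, even if they have the same ends. A
\emph{hinge} is a pair $(a,b)\in E_1\times E_2$ of connectors with a
common socket.

The next lemma guarantees progress within three moves, much as the
three-move sequences of Bafna and Pevzner~\cite{BP} do for sorting by
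transpositions.

\begin{lemma}
\label{lem:exchange}
Suppose that a socket system has $|E_1|=|E_2|=N$ and has $s$ hinges, no
two of which share a connector. Then we can transform $T_1$ into $T_2$
with at most $2N-s/3$ moves.
\end{lemma}

\begin{proof}
Starting from $G+E_1$, we replace connectors of $E_1$ by connectors of
$E_2$. Each step changes one end of one connector and produces a tree.
Every end in use belongs to a connector of $E_1$ or $E_2$, and none is
used twice. A socket thus carries at most two connectors, and all degrees
remain at most three. By Lemma~\ref{lem:rotation}, each step costs at
most one move.

Call one of the given hinges $(a,b)$ \emph{intact} if $a$ is still
present and $b$ has not been inserted. Suppose that such a hinge exists,
and let $z$ be its common socket. Deleting $a$ leaves two components. Let
$P$ be the one not containing $z$.

If the other end of $b$ lies in $P$, replace $a$ by $b$ in one step.

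Otherwise, $b$ closes a cycle outside $P$. Since $G+E_2$ is acyclic, the
cycle contains a connector $a'\in E_1$. Deleting $a$ and $a'$ leaves
three components: $P$, a component $H$ containing $z$, and a component
$Q$ containing the other end of $b$. Since $G+E_2$ is connected, some
$b'\in E_2$ joins $P$ to $H\cup Q$. It has not been inserted, because $a$
is the only current edge leaving $P$, and it differs from $b$. Let $p$ be
the end of $b'$ in $P$, and let $q$ be the end of $a'$ in $Q$. Perform
the replacements
\[
  a'\longrightarrow qp,\qquad a\longrightarrow b,\qquad
  qp\longrightarrow b'.
\]
After the first, $P$ is joined to $H$ and to $Q$. After the second, $Q$
is joined to $H$ and to $P$. After the third, $P$ is joined to the
connected set $H\cup Q$. Each step therefore produces a tree.

In either case we use one step fewer than twice the number of connectors
replaced, and at most three hinges cease to be intact. This happens at
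least $s/3$ times before no intact hinge remains. Then take any remaining
$a\in E_1$. Some $b\in E_2$ not yet inserted joins the two sides of $a$,
and we replace $a$ by $b$ in two steps, one on each side. Repeating this
completes the transformation.
\end{proof}

\begin{lemma}
\label{lem:sockets}
We can transform $T_1$ into $T_2$ with at most
$2\phi+\frac53\psi-\frac13\gamma$ moves.
\end{lemma}

\begin{proof}
We construct a socket system with $N=\phi+\psi-1$ and $s=\gamma+\psi-1$.
The bound then follows from Lemma~\ref{lem:exchange}.

\emph{Choosing the connectors.}
Process the free vertices of $T_i$ from the bottom up, and let each
select one of its two child edges. Following selected edges downward
always leads to the top of a block. Whenever possible, select an edge
that leads to a flipped block. For a block $B$ with $\rho\notin B$, its
\emph{stem} is the maximal path of selected edges going up from $t_i(B)$.
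Every free vertex lies on exactly one stem. Subdivide the edge above the
stem twice. The middle edge is the connector of $B$ in $E_i$, and its
ends are its \emph{lower} and \emph{upper} sockets. By the selection
rule, the connector directly below the anchor of a flipped block belongs
to a flipped block.

Deleting $E_i$ leaves one component for each block. Call the anchors, and
the tops of blocks not containing $\rho$, \emph{ports}. The component of
a block consists of its span and one unlabeled \emph{arm} at each port in
the span. An arm is a path ending in a socket, its \emph{tip}, with one
pendant socket at each inner vertex. At a top, the arm follows the stem
and its tip is the lower socket. At an anchor, the arm is a single edge
and its tip is an upper socket.

\emph{Superimposing the two trees.}
Call a port \emph{eligible} if it is the top of a straight block or the
anchor of a flipped block. For each edge $f$ of each $R_B$, list the
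eligible ports on $f$ in the two trees, starting from the same end of
$f$. Identify the first with the first, the second with the second, and
so on until one list is exhausted. These identifications respect the
order. We can therefore subdivide $f$ so that it carries the ports of
both trees in their original orders. For a singleton block, the leaf is a
port in both trees, and we identify these two ports.

Attach the arm of each port. At an identified port, use a single path
that carries the pendant sockets of both arms and ends in a common tip.
The resulting forest $G$ has maximum degree at most three. The graph
$G+E_i$ is a subdivision of $T_i$ with unlabeled subtrees attached, so it
is an expansion of $T_i$.

\emph{Counting the hinges.}
Each identification of eligible ports gives a hinge. An edge $f$ gives
$\min\{\alpha_1(f),\alpha_2(f)\}$ hinges, and one more if it is the root
edge of a straight block. Each singleton other than $\{\rho\}$ gives one.
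The total is $\gamma+\psi-1$. The connector of a straight block can occur
in these hinges only through its lower socket, and that of a flipped
block only through its upper socket. Hence no two of the hinges share a
connector.
\end{proof}

\subsection{Combining the constructions}

\begin{theorem}
\label{thm:realize}
Given an AF $F$, we can compute in polynomial time a sequence of at most
$(w(F)+\mu(F))/13$ moves transforming $T_1$ into $T_2$.
\end{theorem}

\begin{proof}
Let $m$ be the length of the shortest of the four sequences given by
Corollary~\ref{cor:cascade} and Lemmas~\ref{lem:pairs}
and~\ref{lem:sockets}. Add their bounds with multipliers $1,1,8,3$ and
apply Lemma~\ref{lem:count}:
\[
  13m\le26\phi+15\psi-(c_1+c_2+\sigma+\gamma)
     \le24\phi+16\psi+\mu(F).\qedhere
\]
\end{proof}

The block containing $\rho$ is straight, so $w(F)\le24(|F|-1)+16$.
Theorem~\ref{thm:structure} now follows from Lemma~\ref{lem:lower} and
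Theorem~\ref{thm:realize}.

\section{Overlapping Blocks}
\label{sec:overlap}

Our rounding will produce blocks whose spans are disjoint in one tree but
may overlap in the other. We first bound the cost of removing the
overlaps. We then prove the inequality that charges this cost to straight
blocks.

\subsection{Removing overlaps}

Let $A$ and $B$ be blocks with no common label. If their spans in $T_i$
are disjoint, put $\omega_i(A,B)=0$. Otherwise, let
$O=T_i[A]\cap T_i[B]$ and put
\[
  \omega_i(A,B)=2+b_A+b_B,
\]
where $b_A$ and $b_B$ count the branch vertices of $T_i[A]$ and $T_i[B]$
in $O$. For a partition $W$ of $X$ into blocks, let $\Omega_i(W)$ be the
sum of $\omega_i$ over all unordered pairs of its blocks.

\begin{lemma}
\label{lem:repair}
Let $W$ be a partition of $X$ into blocks whose spans are pairwise
disjoint in $T_{3-i}$. We can compute in polynomial time an AF $F$ with
$w(F)\le w(W)+8\Omega_i(W)$ and $\mu(F)\le\mu(W)$.
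\end{lemma}

\begin{proof}
Consider a pair $A,B$ with nonempty overlap $O$. This is a subtree of
$T_i$ containing no labeled leaf. We define a set $D_A$ of $b_A+1$ edges
of $R_A$ such that, after splitting at $D_A$, no part of $A$ has a span
meeting $O$.

If $b_A=0$, then $O$ lies on a single edge of $R_A$, and $D_A$ consists
of that edge. If $t_i(A)\in O$, this edge is $r_i(A)$ and is not
reversed.

If $b_A\ge1$, the branch vertices in $O$ form a subtree $K$ of $R_A$.
Exactly $b_A+2$ edges leave $K$. At most two of them are reversed,
because the reversed edges form a path. Let $D_A$ contain all but one of
the edges leaving $K$, omitting a reversed edge if there is one. The
labels of each part lie beyond a single edge leaving $K$, so its span
avoids $O$. If $t_i(A)\in O$, then $r_i(A)$ has an end in $K$. In that
case at most one edge leaving $K$ is reversed, and $D_A$ contains none.

In both cases $D_A$ has at most one reversed edge, and it has none if
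$t_i(A)\in O$. Define $D_B$ in the same way. Since $O$ contains one of
the two tops, we may assume $t_i(B)\in O$. The bounds of
Lemma~\ref{lem:split} for $D_A$ and $D_B$ are then at most $16b_A+24$ and
$16b_B+16$. Choose $D_B$ if $b_B\le b_A$, and choose $D_A$ if
$b_B\ge b_A+1$. The bound for the chosen set is at most
$16+8b_A+8b_B=8\omega_i(A,B)$.

Make this choice for every overlapping pair, and split each block of $W$
at the union of the sets chosen for it. No overlap remains, so the result
is an AF. Lemma~\ref{lem:split} gives both inequalities.
\end{proof}

\subsection{An inequality for two forests}

Let $S$ and $S'$ be AFs on the same set $C\subseteq X$. A branch vertex
or top of a block of one forest is \emph{exposed} in $T_i$ if it lies in
no span of the other forest. Counting over the blocks of both forests,
put
\[
  \chi_i(S,S')=\#\{\text{exposed branch vertices in }T_i\}
    +2\,\#\{\text{exposed tops in }T_i\}.
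\]

\begin{lemma}
\label{lem:two}
We have $\chi_1(S,S')+\chi_2(S,S')\le2\psi(S)+2\psi(S')$.
\end{lemma}

\begin{proof}
Form a bipartite graph on the disjoint union of $S$ and $S'$, joining two
blocks when they share a label. We prove the inequality for each
component $J$. If $J$ is a single edge, then its two blocks are equal and
nothing is exposed. Assume that $J$ has $\nu\ge3$ nodes and $e$ edges.

\emph{Tops.}
Say that an edge $AB$ \emph{claims} $A$ in $T_i$ if $t_i(A)\in T_i[B]$.
Every edge claims at least one of its ends. It claims both exactly when
the two tops coincide, and then we call it \emph{double} in $T_i$. No
node is claimed twice, because the spans of its neighbors are disjoint.
Let $m_i$ count the double edges and $u_i$ the unclaimed nodes. Then
$\nu=e+m_i+u_i$. A node whose top has minimum depth is either unclaimed
or claimed by a double edge, so $m_i+u_i\ge1$. Since $J$ is connected, it
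follows that $J$ is a tree and
\[
  m_i+u_i=1\qquad(i=1,2).
\]
At most $u_i$ tops of $J$ are exposed in $T_i$.

\emph{Branch vertices.}
A leaf of $J$ is a subset of its neighbor, so it has no exposed vertex.
Let $A$ be a nonleaf node. Its intersections with its neighbors partition
$A$ into $\deg(A)$ sets, whose spans in $R_A$ are disjoint. Contract each
of these spans to a point. Every leaf of the resulting tree is such a
point, and we call the corresponding intersection \emph{pendant} in $A$.
Let $p(A)\ge2$ be the number of pendant intersections. The uncontracted
vertices have degree three, so there are at most $p(A)-2$ of them. They
include all branch vertices of $A$ that are exposed in either tree. Put
$\beta=\sum_A(p(A)-2)$, where sums over $A$ range over the nonleaf nodes.
The contribution of $J$ to $\chi_1+\chi_2$ is then at most
$2(\beta+u_1+u_2)$.

\emph{Straight blocks.}
The tree $J$ has $2+\sum_A(\deg(A)-2)$ leaves. Each leaf is one of the
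intersections of its neighbor, and at most $\sum_A(\deg(A)-p(A))$ of
these are not pendant. Thus at least $\beta+2$ leaves $B$ are pendant in
their neighbor $A$.

We claim that such a leaf is straight unless $AB$ is double in one of the
trees. We may assume $|B|\ge2$ and $\rho\notin B$. A single edge of $R_A$
leaves $R_A[B]$. Let $v$ be its end in $R_A[B]$. If $AB$ is not double in
$T_i$, then the edge above $t_i(B)$ belongs to $T_i[A]$ and leaves
$T_i[B]$, so $t_i(B)$ corresponds to $v$. If this holds in both trees,
then $r_1(B)=r_2(B)$, as claimed.

Hence $J$ contains at least $\beta+2-m_1-m_2=\beta+u_1+u_2$ straight
blocks, which proves the inequality.
\end{proof}

\section{The Rounding Algorithm}
\label{sec:round}

We now find a forest for Theorem~\ref{thm:realize}, with an additive
error that is small compared with $n$. Fix an integer $M\ge2$, and put
$d=\dspr(T_1,T_2)$.

\subsection{The linear program}

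In each tree, repeatedly detach a minimal rooted subtree with at least
$M$ vertices, until at most $2M$ vertices remain. Since each vertex has
at most two children, this divides the tree into connected \emph{pieces}
with at most $2M$ vertices each. At most $4n/M$ edges are deleted from
the two trees together.

A \emph{cell} is the set of labels common to a piece of $T_1$ and a piece
of $T_2$, provided that this set is nonempty. The cells partition $X$,
and the spans of a cell lie in its two pieces. A \emph{state} of a cell
$C$ is an AF on $C$. A \emph{configuration} of a piece of $T_i$ assigns a
state to each of its cells so that all the resulting blocks have pairwise
disjoint spans in $T_i$. The number of states of a cell and the number of
configurations of a piece are bounded in terms of $M$.

The linear program has a nonnegative variable $x_{C,S}$ for each cell $C$
and state $S$, a nonnegative variable $y_{P,K}$ for each piece $P$ of
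either tree and configuration $K$, and a variable $z$. Write
\[
  \bar k=\sum_{C,S}x_{C,S}|S|,\qquad
  \bar\psi=\sum_{C,S}x_{C,S}\psi(S),\qquad
  \bar\mu_j=\sum_{C,S}x_{C,S}\mu_j(S).
\]
The program is
\begin{align*}
  \text{minimize}\quad&24\bar k+z\\
  \text{subject to}\quad
  &\textstyle\sum_Ky_{P,K}=1
    &&\text{for every piece }P,\\
  &\textstyle\sum_{K:\,K(C)=S}y_{P,K}=x_{C,S}
    &&\text{for every piece $P$, cell $C$ of $P$, and state $S$},\\
  &\bar\mu_1\le z,\quad\bar\mu_2\le z.
\end{align*}
For fixed $M$, it can be solved in polynomial time.

\begin{lemma}
\label{lem:lp}
The optimum is at most $25d+24+96n/M$.
\end{lemma}

\begin{proof}
Cut the forest of Lemma~\ref{lem:lower} at all edges between pieces. The
result has at most $d+1+4n/M$ blocks and discrepancy at most $d$, and
each of its blocks lies in a cell. It defines an integral solution with
$z=d$.
\end{proof}

\subsection{Sampling from one tree}

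Fix an optimal solution. For $i\in\{1,2\}$, let each piece $P$ of
$T_{3-i}$ independently choose a configuration $K$ with probability
$y_{P,K}$. Let $W_i$ be the resulting partition of $X$ into blocks. Its
spans are disjoint in $T_{3-i}$, and each cell $C$ receives state $S$
with probability $x_{C,S}$.

\begin{lemma}
\label{lem:expect}
We have $\Ex\,\Omega_1(W_1)+\Ex\,\Omega_2(W_2)\le2\bar\psi$.
\end{lemma}

\begin{proof}
Blocks of $W_i$ can overlap in $T_i$ only if they belong to different
cells of the same piece $P$ of $T_i$. Two such cells lie in different
pieces of $T_{3-i}$, so their states are independent.

Draw two independent configurations $K,K'$ of $P$ from the distribution
$y_{P,\cdot}$. Let $U$ be the sum of $\omega_i(A,B)$ over all blocks $A$
of $K$ and $B$ of $K'$ that lie in different cells. For cells $C\ne C'$,
the states $K(C)$ and $K'(C')$ are independent and have the same
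marginals as in $W_i$. Each unordered pair of cells occurs twice in $U$.
The expected contribution of $P$ to $\Omega_i(W_i)$ is therefore
$\frac12\Ex\,U$.

The spans of $K'$ are disjoint in $T_i$. So a branch vertex or top of a
block of $K(C)$ lies in at most one of them. If that span belongs to
another cell, then the vertex is exposed for the pair $K(C),K'(C)$. The
same holds with $K$ and $K'$ exchanged. Charge the terms $b_A$ and $b_B$
of $\omega_i(A,B)$ to the branch vertices they count, and charge the term
$2$ to a top lying in the overlap. This gives
\[
  U\le\sum_{C\text{ in }P}\chi_i\bigl(K(C),K'(C)\bigr).
\]
Summing over the pieces of $T_i$, we obtain
$\Ex\,\Omega_i(W_i)\le\frac12\sum_C\Ex\,\chi_i(S_C,S'_C)$, where $S_C$
and $S'_C$ are independent samples from $x_{C,\cdot}$. These
distributions do not depend on $i$. Adding the two inequalities and
applying Lemma~\ref{lem:two} bounds the total by
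$\sum_C\Ex[\psi(S_C)+\psi(S'_C)]=2\bar\psi$.
\end{proof}

\begin{theorem}
\label{thm:round}
For every fixed $M$, there are a constant $c_M$ and a deterministic
polynomial-time algorithm that computes an AF $F$ with
\[
  w(F)+\mu(F)\le25d+24+96n/M+c_M\sqrt n .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:expect}, some $i$ satisfies
$\Ex\,\Omega_i(W_i)\le\bar\psi$. Put $W=W_i$. Since
$\Ex\,w(W)=24\bar k-8\bar\psi$,
\[
  \Ex\bigl[w(W)+8\Omega_i(W)\bigr]\le24\bar k .
\]
Let $\delta_j=\mu_j(W)-\bar\mu_j$ for $j\in\{1,2\}$. The variable
$\mu_j(W)$ has mean $\bar\mu_j$ and is a sum of independent contributions
from at most $2n$ pieces. A piece supplies at most $2M$ blocks, each with
at most $2M$ vertices in either span. Its contribution is thus at most
$4M^2$, and $\Ex\,\delta_j^2\le32M^4n$.

Put $q=\lceil\sqrt n\,\rceil$ and
\[
  Z=w(W)+8\Omega_i(W)+(\delta_1^2+\delta_2^2)/q .
\]
Then $\Ex\,Z\le24\bar k+64M^4\sqrt n$. The variable $Z$ is a sum of
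polynomially many terms, each depending on the choices of at most two
pieces. We can therefore compute its conditional expectations, and also
identify $i$, in polynomial time. Fixing the configurations one at a time
gives an outcome $W$ with $Z\le\Ex\,Z$.

Since $|\delta_j|\le q+\delta_j^2/q$, we have
$\mu(W)\le z+q+(\delta_1^2+\delta_2^2)/q$. Lemma~\ref{lem:repair} now
gives an AF $F$ with
\[
  w(F)+\mu(F)\le Z+z+q\le24\bar k+z+(64M^4+2)\sqrt n .
\]
Lemma~\ref{lem:lp} completes the proof.
\end{proof}

\section{Approximate Kernelization}
\label{sec:kernel}

The error in Theorem~\ref{thm:round} is small compared with $d$ once
$n=O(d)$. We arrange this with the two reductions of Allen and
Steel~\cite{AS}, but we keep a large constant number of leaves in each
chain.

\subsection{Reduction rules and kernel size}

Assume $T_1\ne T_2$. While the trees have a common cherry, delete one of
its leaves from both. This preserves the distance. Indeed, restriction
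cannot increase it, and any sequence of moves lifts by expanding the
remaining leaf into the cherry.

Now suppose that there is no common cherry. Call two leaves
\emph{consecutive} if neither belongs to a cherry of either tree and
their neighbors are adjacent in both trees. This relation defines a graph
on $X$ whose components are paths. We call them \emph{chains}, allowing
chains with one leaf.

For an AF $F$, each tree has $n-2$ internal vertices, and at least
$\sum_{B\in F}(|B|-2)=n-2|F|$ of them are branch vertices of spans.
Consequently,
\begin{equation}
\label{eq:nonbranch}
  \text{at most $2|F|$ internal vertices of $T_i$ are not branch
  vertices of $F$.}
\end{equation}

\begin{lemma}
\label{lem:chains}
If the trees have no common cherry and $d=\dspr(T_1,T_2)$, then there are
at most $50(d+1)$ chains.
\end{lemma}

\begin{proof}
Take an AF with $k\le d+1$ blocks. By~\eqref{eq:nonbranch}, at most $4k$
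of its edges have length greater than one in some tree. Call an internal
vertex of $T_1$ \emph{regular} if it is a branch vertex whose three
incident edges in the forest have length one in both trees. At most
$2k+8k=10k$ internal vertices are irregular.

A regular vertex is adjacent to the same leaves as its counterpart in
$T_2$. It cannot carry a cherry, since that cherry would be common. Hence
$T_1$ has at most $10k$ cherries, and fewer than $10k$ internal vertices
adjacent to no leaf. The internal vertices adjacent to exactly one leaf
thus form at most $20k$ paths. Removing the irregular vertices leaves at
most $30k$ paths, and the leaves along each lie in one chain. At most
$20k$ other leaves remain.
\end{proof}

Choose $\rho$ in a cherry of $T_1$, and fix a positive multiple $L$ of
four. In every chain with more than $L$ leaves, keep only the first $L$.
Let $(T'_1,T'_2)$ be the restricted pair. It has at most $50L(d+1)$
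labels and distance at most $d$.

\begin{lemma}
\label{lem:lift}
Given an AF $F'$ for $(T'_1,T'_2)$, we can compute in polynomial time an
AF $F$ for $(T_1,T_2)$ with $w(F)\le(1+36/L)\,w(F')$ and
$\mu(F)\le\mu(F')$.
\end{lemma}

\begin{proof}
Up to renaming the retained leaves in order, the restricted pair does not
depend on which $L$ leaves of a chain are kept. We may therefore insert
the missing leaves between any two successive retained leaves, and rename
accordingly.

Call a shortened chain \emph{good} if four successive leaves of it lie in
one block $B$. The edge between the neighbors of the middle two leaves is
then an edge of $R_B$ with length one in both trees. In particular, it is
not a root edge. Insert the missing leaves on it and add them to $B$. All
new edges have length one in both trees, and the root edges are
unchanged. The weight and the discrepancy stay the same.

For every other shortened chain, choose two successive leaves. In each
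tree, cut the forest at the edge between their neighbors. Insert the
missing leaves on this edge as a new block. Its edge lengths are equal in
the two trees, so the discrepancy does not increase. The two cuts and the
new block add at most $72$ to the weight.

It remains to count these chains. If the neighbors in $T'_1$ of four
successive leaves are all branch vertices of $F'$, then the four leaves
lie in one block. A chain that is not good therefore contains at least
$L/4$ leaves whose neighbors are not branch vertices.
By~\eqref{eq:nonbranch}, there are at most $8|F'|/L\le w(F')/(2L)$ such
chains.
\end{proof}

\subsection{The algorithm and its approximation ratio}

Algorithm~\ref{alg:main} combines the steps. Its constants $L$, $M$ and
$d_0$ depend only on $\varepsilon$ and are chosen in the proof below.

\begin{algorithm}[htbp]
\caption{\textsc{Approx-SPR}$(T_1,T_2)$}
\label{alg:main}
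\small
\textbf{Input:} Two unrooted binary $X$-trees $T_1,T_2$.\\
\textbf{Output:} A sequence of at most
$(25/13+\varepsilon)\dspr(T_1,T_2)$ moves from $T_1$ to $T_2$.
\begin{algorithmic}[1]
\State search all sequences of at most $d_0$ moves, and return a
  shortest one reaching $T_2$ if there is one;
\State reduce common cherries exhaustively, and choose $\rho$ in a cherry
  of $T_1$;
\State shorten all chains to at most $L$ leaves, obtaining
  $(T'_1,T'_2)$;
\State compute an AF $F'$ for $(T'_1,T'_2)$ by Theorem~\ref{thm:round};
\State restore the chains by Lemma~\ref{lem:lift}, obtaining $F$;
\State convert $F$ into a sequence of moves by
  Theorem~\ref{thm:realize};
\State \Return this sequence with the common cherries restored.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\dspr(T_1,T_2)$. A tree admits $O(n^2)$ moves, so the first line
takes $n^{O(d_0)}$ time, and it returns an optimal sequence if
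$d\le d_0$. All other lines take polynomial time for fixed $L$ and $M$.

Suppose that $d>d_0\ge1$. The reduced pair has distance at most $d$ and
at most $100Ld$ labels. By Theorem~\ref{thm:round}, Lemma~\ref{lem:lift}
and Theorem~\ref{thm:realize}, the number of moves returned is at most
\[
  \frac{d}{13}\Bigl(1+\frac{36}{L}\Bigr)
  \Bigl(25+\frac{9600L}{M}+\frac{24}{d}
        +10c_M\sqrt{\frac Ld}\,\Bigr).
\]
Choose $L$ large, then $M$ large compared with $L$, and finally $d_0$
large compared with $L$ and $c_M$. The bound is then at most
$(25/13+\varepsilon)d$.
\end{proof}

\section{Conclusion}

We have shown that the unrooted SPR distance can be approximated within
$25/13+\varepsilon$ in polynomial time. Although no exact
agreement-forest formulation of this distance is known, the size of a
forest and the lengths of its edges suffice to get below factor two. Both
statistics are computed block by block and behave well under splitting,
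which makes them suitable for a linear program.

We do not claim that $25/13$ is optimal. Since $s\le N$, the bound of
Lemma~\ref{lem:exchange} is at most $5/3$ times $2N-s$, the cost of
moving the connectors directly when intermediate graphs need not be
trees. This suggests $5/3$ as a next target. Reaching it by this route
would require a rounding that preserves hinges as well as path lengths.
The constants $M$ and $d_0$ also make the present algorithm impractical,
and it remains open to find a fast combinatorial algorithm with ratio
below two.

\begin{thebibliography}{99}
\small

\bibitem{Adj}
D.~Adjiashvili.
Beating approximation factor two for weighted tree augmentation with
bounded costs.
In \emph{Proc. SODA}, 2017.

\bibitem{AS}
B.~L. Allen and M.~Steel.
Subtree transfer operations and their induced metrics on evolutionary
trees.
\emph{Annals of Combinatorics}, 5:1--15, 2001.

\bibitem{BP}
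V.~Bafna and P.~A. Pevzner.
Sorting by transpositions.
\emph{SIAM Journal on Discrete Mathematics}, 11:224--240, 1998.

\bibitem{BSJ}
M.~L. Bonet and K.~St.~John.
On the complexity of uSPR distance.
\emph{IEEE/ACM Transactions on Computational Biology and Bioinformatics},
7:572--576, 2010.

\bibitem{Bonet}
M.~L. Bonet, K.~St.~John, R.~Mahindru, and N.~Amenta.
Approximating subtree distances between phylogenies.
\emph{Journal of Computational Biology}, 13:1419--1434, 2006.

\bibitem{BMS}
M.~Bordewich, C.~McCartin, and C.~Semple.
A 3-approximation algorithm for the subtree distance between phylogenies.
\emph{Journal of Discrete Algorithms}, 6:458--471, 2008.

\bibitem{BS}
M.~Bordewich and C.~Semple.
On the computational complexity of the rooted subtree prune and regraft
distance.
\emph{Annals of Combinatorics}, 8:409--423, 2005.

\bibitem{CFS}
J.~Chen, J.-H. Fan, and S.-H. Sze.
Parameterized and approximation algorithms for maximum agreement forest
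in multifurcating trees.
\emph{Theoretical Computer Science}, 562:496--512, 2015.

\bibitem{CHW}
Z.-Z. Chen, Y.~Harada, and L.~Wang.
A new 2-approximation algorithm for rSPR distance.
In \emph{Proc. ISBRA}, 2017.

\bibitem{CDKS}
V.~Cohen-Addad, M.~Drygala, N.~Klein, and O.~Svensson.
A strong linear programming relaxation for weighted tree augmentation.
arXiv:2603.29582, 2026.

\bibitem{Dempsey}
J.~Dempsey, L.~van Iersel, M.~Jones, and N.~Zeh.
A simple 4-approximation algorithm for maximum agreement forests on
multiple unrooted binary trees.
arXiv:2409.08440, 2024.

\bibitem{Hein}
J.~Hein, T.~Jiang, L.~Wang, and K.~Zhang.
On the complexity of comparing evolutionary trees.
\emph{Discrete Applied Mathematics}, 71:153--169, 1996.

\bibitem{Hickey}
G.~Hickey, F.~Dehne, A.~Rau-Chaplin, and C.~Blouin.
SPR distance computation for unrooted trees.
\emph{Evolutionary Bioinformatics}, 4:17--27, 2008.

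\bibitem{Olver}
N.~Olver, F.~Schalekamp, S.~van der Ster, L.~Stougie, and A.~van Zuylen.
A duality based 2-approximation algorithm for maximum agreement forest.
\emph{Mathematical Programming}, 198:811--853, 2023.

\bibitem{Shi}
F.~Shi, Y.~Peng, X.~Zeng, J.~Liu, Q.~Feng, and J.~Wang.
Balanced divide and conquer for rooted maximum agreement forests.
arXiv:2611.27160, 2026.

\bibitem{WM}
C.~Whidden and F.~A. Matsen IV.
Calculating the unrooted subtree prune-and-regraft distance.
\emph{IEEE/ACM Transactions on Computational Biology and Bioinformatics},
16:898--911, 2019. arXiv:1511.07529.

\bibitem{WMchain}
C.~Whidden and F.~A. Matsen IV.
Chain reduction preserves the unrooted subtree prune-and-regraft
distance.
arXiv:1611.02351, 2016.

\bibitem{WZ}
C.~Whidden and N.~Zeh.
A unifying view on approximation and FPT of agreement forests.
In \emph{Proc. WABI}, LNCS 5724, pages 390--402, 2009.

\end{thebibliography}

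\end{document}
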